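# A short proof of the Kaufman–Mattila estimate for sets with optimal oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedler and Jing extended the Kaufman–Mattila bound on exceptional projections from analytic sets to all sets with optimal oracles. We give a short, self-contained proof by applying Kaufman's energy method to the weights $2^{-K^A(q)}$ on rational points. The only facts needed about Kolmogorov complexity are Kraft's inequality and its converse.

## 1. Introduction

Fix $1\le k<n$. Let $G(n,k)$ be the space of $k$-dimensional subspaces of $\mathbb R^n$, let $p_V$ be the orthogonal projection onto $V$, and put
$$d=k(n-k)-k.$$
Throughout, $r$ is a positive integer and $\mathbb B(x,\delta)$ is an open ball. The symbol $\lesssim$ hides a constant factor, which never depends on the scale $r$ or $\delta$.

For an oracle $A\subseteq\mathbb N$, let $K^A(q)$ be the prefix-free Kolmogorov complexity of $q\in\mathbb Q^n$ relative to $A$. For $x\in\mathbb R^n$ put
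$$K^A_r(x)=\min\{K^A(q):q\in\mathbb Q^n\cap\mathbb B(x,2^{-r})\},\qquad \dim^A(x)=\liminf_{r\to\infty}\frac{K^A_r(x)}r .$$
Following Stull [13], $A$ is *optimal* for $F\subseteq\mathbb R^n$ if $\sup_{x\in F}\dim^A(x)=\dim_HF$ and, for every oracle $B$ and every $\varepsilon>0$, some $x\in F$ satisfies
$$\dim^{A,B}(x)\ge\dim_HF-\varepsilon,\qquad K_r^{A,B}(x)\ge K_r^A(x)-\varepsilon r\ \text{ for all large }r. \tag{1}$$

**Theorem 1** (Fiedler–Jing [3, Theorems 1 and 2]). *Suppose that $F\subseteq\mathbb R^n$ has an optimal oracle and $0\le s\le\dim_HF$. Then*
$$\dim_H\{V\in G(n,k):\dim_Hp_VF<s\}\le k(n-k)+s-k .$$
*Consequently, $\dim_Hp_VF=\min\{\dim_HF,k\}$ for almost every $V$.*

**Previous work.** For analytic sets, the theorem is due to Marstrand [9], Kaufman [5] and Mattila [10]. Under the continuum hypothesis it fails for general sets (Davies [2]). For sets with equal Hausdorff and packing dimension, the almost-everywhere statement was proved by Lutz and Stull [8] for $k=1$, and combinatorially by Orponen [12] for all $k$.

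Stull [13] showed that both of these classes have optimal oracles, and proved Marstrand's theorem for planar sets with optimal oracles. Fiedler and Stull [4] proved Theorem 1 in the plane, and Fiedler and Jing [3] proved it in general.

The proof in [3] follows the scheme of [8]. It uses point-to-set principles, symmetry of information, a complexity-lowering oracle, an enumeration lemma, and a geometric lemma that rests on a series of complexity estimates for the Grassmannian. A later variant of Csörnyei and Stull [1, Lemma 2.5] follows the same scheme. I know of no other approach to the full theorem.

**What is new.** The proof given here uses none of those tools. It also does not use Frostman's lemma or any earlier projection theorem. The new step is Lemma 2, which shows that the measure
$$\mu(E)=\sum_{q\in E\cap\mathbb Q^n}2^{-K^A(q)}$$
can stand in for a Frostman measure on $F$, even though $\mu(F)$ may be zero. The rest is a packing count and the Cauchy–Schwarz inequality. Section 5, which is not needed for Theorem 1, recovers the pointwise theorem of [3] as well.

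The energy method is Kaufman's [5], and our use of Cauchy–Schwarz is its standard discrete form, as in [12]. The measure $\mu$ is essentially Levin's universal semimeasure; see [7] for its connection with local dimension. Stull [13] used a coding argument to pass from measures to optimal oracles. Lemma 2 goes in the opposite direction.

## 2. Four standard facts

**(F1) Kraft's inequality and its converse** (see [6]). We have $\sum_q2^{-K^A(q)}\le1$. Conversely, if $\lambda:\mathbb Q^n\to[0,\infty)$ is summable, there is an oracle $B$ such that $\lambda(q)\lesssim2^{-K^{A,B}(q)}$, uniformly in $q$.

For the converse, rescale so that $\sum\lambda\le1/2$. Give the points with $\lambda(q)>0$ prefix-free codewords of lengths $\lceil-\log_2\lambda(q)\rceil$, and let $B$ be the code table.

**(F2) Volumes in the Grassmannian** (see [11, Chapter 3]). Let the distance between $V$ and $W$ be the Euclidean norm of the matrix $p_V-p_W$. Any other norm gives the same dimensions. Let $\gamma$ be the rotation-invariant probability measure on $G(n,k)$. Uniformly in $0<\delta\le1$, in $V$, and in unit vectors $u$,
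$$\gamma(\mathbb B(V,\delta))\asymp\delta^{k(n-k)},\qquad \gamma\{W:|p_Wu|<\delta\}\lesssim\delta^k .$$
The first estimate holds because $\gamma$ is normalized volume on a compact manifold of dimension $k(n-k)$. By invariance, the second measure equals the normalized area of $\{\theta\in S^{n-1}:\theta_1^2+\dots+\theta_k^2<\delta^2\}$.

**(F3) Covers.** Say that finite sets $C_1,C_2,\dots$ *approximate* $Y$ if every $y\in Y$ satisfies $\operatorname{dist}(y,C_r)<2^{-r}$ for infinitely many $r$.

If such sets exist with $\#C_r\lesssim r^22^{\sigma r}$, then $\dim_HY\le\sigma$. Indeed, for every $R$, the balls $\mathbb B(c,2^{-r})$ with $c\in C_r$ and $r\ge R$ cover $Y$.

Conversely, if $\dim_HY<\sigma$, then such sets exist with $\#C_r\le2^{\sigma r}$. For each $m\ge1$, cover $Y$ by balls of dyadic radii $\delta_i\le2^{-m}$ with $\sum\delta_i^\sigma\le2^{-m}$. Pool all these covers, and let $C_r$ consist of the centres of the balls of radius $2^{-r}$.

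**(F4) Dyadic summation.** Let $\nu$ be a finite measure, $g\ge0$ a measurable function, and $t>0$. If $\sum_r2^{tr}\nu\{g<2^{-r}\}<\infty$, then $\int g^{-t}\,d\nu<\infty$. This follows by integrating
$$g^{-t}\le2^t\Big(1+\sum_r2^{tr}\mathbf 1_{\{g<2^{-r}\}}\Big).$$
Here and below, $0^{-t}=\infty$.

## 3. Two lemmas

Let $A$ be optimal for $F$, and let $\mu(q)=2^{-K^A(q)}$ as above. By (F1), $\mu$ has total mass at most $1$. For $x\in\mathbb R^n$, let $x_r$ be a rational point attaining the minimum in the definition of $K_r^A(x)$. Thus
$$|x_r-x|<2^{-r},\qquad \mu(x_r)=2^{-K^A_r(x)}.$$

The first lemma is a Borel–Cantelli principle. It is the only place where optimality is used.

**Lemma 2.** *Let $0<t<\dim_HF$. Suppose that the sets $S_r\subseteq\mathbb Q^n$ satisfy $\sum_r2^{\eta r}\mu(S_r)<\infty$ for some $\eta>0$. Then there is $x\in F$ such that*
$$x_r\notin S_r\ \text{ for all large }r,\qquad\text{and}\qquad\int|x-z|^{-t}\,d\mu(z)<\infty .$$

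*Proof.* Let $\Lambda_r=(2^{-r}/n)\mathbb Z^n$. Every ball of radius $2^{-r}$ meets $\Lambda_r$, and no point lies in more than $(4n+1)^n$ of the balls $\mathbb B(q,2^{1-r})$ with $q\in\Lambda_r$. Hence the function
$$\lambda(q)=\sum_{r:\,q\in S_r}2^{\eta r}\mu(q)+\sum_{r:\,q\in\Lambda_r}r^{-2}\mu(\mathbb B(q,2^{1-r}))$$
is summable over $\mathbb Q^n$. Let $B$ be the oracle that (F1) provides for $\lambda$. Choose $0<\varepsilon<\min\{\eta,\dim_HF-t\}$, and take $x\in F$ satisfying (1). Then
$$\lambda(q)\lesssim2^{-K_r^{A,B}(x)}\qquad\text{for all }q\in\mathbb Q^n\cap\mathbb B(x,2^{-r}). \tag{2}$$

First take $q=x_r$. If $r$ is large and $x_r\in S_r$, then (2) and (1) give
$$2^{\eta r}\mu(x_r)\le\lambda(x_r)\lesssim2^{\varepsilon r}\mu(x_r).$$
Since $\varepsilon<\eta$ and $\mu(x_r)>0$, this happens for only finitely many $r$.

Next take $q\in\Lambda_r\cap\mathbb B(x,2^{-r})$. Then $\mathbb B(x,2^{-r})\subseteq\mathbb B(q,2^{1-r})$, so
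$$\mu(\mathbb B(x,2^{-r}))\le r^2\lambda(q)\lesssim r^22^{-K_r^{A,B}(x)}.$$
Since $\dim^{A,B}(x)>t$, the series $\sum_r2^{tr}\mu(\mathbb B(x,2^{-r}))$ converges. Now apply (F4). ∎

The second lemma is a version of the classical fact that a potential is infinite only on a small set.

**Lemma 3.** *Let $t>0$. Let $u_i\in\mathbb R^n$ be countably many unit vectors, with weights $c_i>0$ such that $\sum c_i<\infty$. Then $\sum_ic_i|p_Vu_i|^{-t}<\infty$ for all $V$ outside a set $X\subseteq G(n,k)$ with $\dim_HX\le d+t$.*

*Proof.* Put
$$h(V,\delta)=\sum_{i:\,|p_Vu_i|<\delta}c_i,\qquad X_r=\{V:h(V,2^{-r})>r^{-2}2^{-tr}\}.$$
Let $X$ be the set of planes that lie in infinitely many $X_r$. If $V\notin X$, then $\sum_r2^{tr}h(V,2^{-r})<\infty$, so $\sum_ic_i|p_Vu_i|^{-t}<\infty$ by (F4).

Suppose that $V_1,\dots,V_N\in X_r$ have pairwise distances at least $2^{-r}$. The balls $\mathbb B(V_j,2^{-r-1})$ are disjoint, and every $W$ in the $j$th ball satisfies $h(W,2^{1-r})\ge h(V_j,2^{-r})$. The two estimates in (F2) therefore give
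$$N\,2^{-k(n-k)r}\,r^{-2}2^{-tr}\lesssim\int h(W,2^{1-r})\,d\gamma(W)\lesssim2^{-kr},$$
that is,
$$N\lesssim r^22^{(d+t)r}. \tag{3}$$
Maximal $2^{-r}$-separated subsets of the sets $X_r$ approximate $X$, so $\dim_HX\le d+t$ by (F3). ∎

## 4. Proof of Theorem 1

Fix $0<t<\dim_HF$. Define the set of rational points of low potential at scale $2^{-r}$, and its projected energy, by
$$L_r=\Big\{y\in\mathbb Q^n:\sum_{z\in\mathbb Q^n}\frac{\mu(z)}{(|y-z|+2^{-r})^t}<r\Big\},\qquad I_r(V)=\sum_{y,z\in L_r}\frac{\mu(y)\mu(z)}{(|p_V(y-z)|+2^{-r})^t}.$$

**Step 1.** *For all $V$ outside a set of dimension at most $d+t$,*
$$\sum_rr^{-3}I_r(V)<\infty. \tag{4}$$

To each triple $(r,y,z)$ with $y,z\in L_r$, attach the weight and unit vector
$$c=\frac{r^{-3}\mu(y)\mu(z)}{(|y-z|+2^{-r})^t},\qquad u=\frac{y-z}{|y-z|},$$
taking $u=(1,0,\dots,0)$ if $y=z$. By the definition of $L_r$, the weights sum to at most $\sum_rr^{-2}$. Since $|p_Vu|\le1$,
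$$|p_V(y-z)|+2^{-r}\ge|p_Vu|\,(|y-z|+2^{-r}). \tag{5}$$
So the series in (4) is at most the sum of $c\,|p_Vu|^{-t}$ over all triples. Lemma 3 now gives the claim.

**Step 2.** *If (4) holds, then $\dim_Hp_VF\ge t$.*

Suppose instead that $\dim_Hp_VF<\sigma<t$. By (F3), $p_VF$ is approximated by sets $C_r$ with $\#C_r\le2^{\sigma r}$. Put
$$S_r=\{y\in L_r:\operatorname{dist}(p_Vy,C_r)<2^{1-r}\}.$$
Partition $S_r$ into at most $2^{\sigma r}$ pieces $T$ by assigning each $y$ to a point of $C_r$ nearest to $p_Vy$. If $y$ and $z$ lie in the same piece, then $|p_V(y-z)|+2^{-r}\le5\cdot2^{-r}$. By Cauchy–Schwarz and (4),
$$\mu(S_r)^2\le2^{\sigma r}\sum_T\mu(T)^2\le2^{\sigma r}(5\cdot2^{-r})^tI_r(V)\lesssim r^32^{-(t-\sigma)r}.$$

Thus Lemma 2 applies with $\eta=(t-\sigma)/3$. Let $x\in F$ be the point it provides. Since $|x_r-z|+2^{-r}\ge|x-z|$ and $\int|x-z|^{-t}d\mu(z)<\infty$, we have $x_r\in L_r$ for all large $r$. Also, for infinitely many $r$,
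$$\operatorname{dist}(p_Vx_r,C_r)\le|x_r-x|+\operatorname{dist}(p_Vx,C_r)<2^{1-r}.$$
Hence $x_r\in S_r$ for infinitely many $r$, contrary to the choice of $x$.

**Conclusion.** Write $E_t=\{V:\dim_Hp_VF<t\}$. The two steps show that $\dim_HE_t\le d+t$ whenever $0<t<\dim_HF$. For $0\le s\le\dim_HF$, the set $E_s$ is the union of the sets $E_t$ over rational $t\in(0,s)$. Therefore $\dim_HE_s\le d+s$, as required.

If $0<t<\min\{\dim_HF,k\}$, then $\dim_HE_t<k(n-k)$, so $\gamma(E_t)=0$ by (F2). Taking the union over rational $t$ gives $\dim_Hp_VF\ge\min\{\dim_HF,k\}$ for almost every $V$. The reverse inequality holds because $p_V$ is a Lipschitz map into a $k$-plane. ∎

## 5. Complement: the pointwise statement

Fiedler and Jing deduce Theorem 1 from a statement about individual planes. We did not need that statement, but the same argument proves it.

Call a plane *rational* if its projection matrix is rational. These planes are dense in $G(n,k)$. Using them in place of $\mathbb Q^n$, define $K_r^A(V)$ and $\dim^A(V)$ as in Section 1.

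**Theorem 4** ([3, Theorem 24]). *If $A$ is optimal for $F$, then every $V\in G(n,k)$ satisfies*
$$\dim_Hp_VF\ge\min\{\dim_HF,\ \dim^A(V)-d\}.$$

*Proof.* Let $t>0$ be any rational smaller than the right-hand side. By Step 2, it suffices to prove (4) for $V$.

We first claim that if the sequence $(c_i,u_i)$ in Lemma 3 is computable from $A$, then $V\notin X$. The inequalities defining $h$ and $X_r$ are strict. So $X_r$ is open, and its rational planes can be enumerated from $A$, uniformly in $r$. During this enumeration, keep a plane if it is at distance at least $2^{-r}$ from all planes kept so far. This test is decidable because the squared distances are rational.

By (3), only $O(r^22^{(d+t)r})$ planes are kept. Each is determined by $r$ and its position in the list. Every plane in $X_r$ is at distance less than $2^{1-r}$ from one of them. Hence $V\in X_r$ implies
$$K^A_{r-1}(V)\le(d+t)r+O(\log r).$$
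Since $\dim^A(V)>d+t$, the claim follows.

It remains to run Step 1 with computable weights. Run all programs with oracle $A$, and record each increase in the resulting lower bounds for the numbers $\mu(q)$. This gives an $A$-computable sequence of points $q_j\in\mathbb Q^n$ and rationals $m_j>0$ such that $\mu(q)=\sum_{j:\,q_j=q}m_j$. Call $(r,i,j)$ *admissible* if
$$\sum_{l\le j}\frac{m_l}{(|q_i-q_l|+2^{-r})^t}<r.$$
The admissible triples can be listed from $A$ without repetition. Give each the weight $r^{-3}m_im_j(|q_i-q_j|+2^{-r})^{-t}$ and the unit vector along $q_i-q_j$, as in Step 1.

For fixed $r$ and $i$, the admissible $j$ form an initial segment, so their weights sum to at most $r^{-2}m_i$. The total weight is therefore finite. If $q_i\in L_r$, then every $j$ is admissible. So, by (5), the series in (4) is at most the series in Lemma 3 for these weights. That series converges because $V\notin X$. ∎
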